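# The integral motivic cohomology ring of real quadrics and real flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Santos and Lima-Filho studied the Bredon cohomology ring of real quadrics as an approximation to their integral motivic cohomology ring, which was unknown. We determine that motivic ring, in all bidegrees and for all signatures, in terms of the rational motivic cohomology of $\mathbb C$. More generally, we give a topological formula for the integral motivic cohomology ring of every real projective homogeneous variety. For quadrics we make the formula explicit, and we correct the Bredon products in the isotropic case.

## 1. Introduction

Let $\Gamma=\{1,\sigma\}=\mathrm{Gal}(\mathbb C/\mathbb R)$. For a smooth real variety $X$ there are cycle maps of bigraded rings
$$H^{p,q}(X)\longrightarrow B^{p,q}(X)\longrightarrow A^{p,q}(X).$$
Here $H$ is integral motivic cohomology, $B$ is Bredon cohomology of $X(\mathbb C)$ with coefficients $\underline{\mathbb Z}$, and $A^{p,q}(X)=H^p_\Gamma(X(\mathbb C);\mathbb Z(q))$ is Borel cohomology. If $X(\mathbb R)=\emptyset$, then $B(X)=A(X)$.

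A bar denotes $\mathbb F_2$-coefficients, or reduction of a class mod 2. We have $\bar H(\operatorname{Spec}\mathbb R)=\mathbb F_2[\rho,\tau]$, with $|\rho|=(1,1)$ and $|\tau|=(0,1)$.

A *real flag variety* is a projective homogeneous variety under any connected real semisimple group. It need not have a real point. Examples are quadrics, products of quadrics, and isotropic Grassmannians of any signature. We also allow the zero-dimensional quadric $\operatorname{Spec}\mathbb C$.

### Previous results

- Dos Santos and Lima-Filho [DL] gave presentations of $B(X)$ for real quadrics.
- Rost decomposed the motives of excellent quadrics, which include all real quadrics [Ro]. Their Chow groups are due to Rost and Karpenko–Merkurjev [KM], and their Chow rings to Yagita [Y1].
- Yagita computed the mod 2 motivic cohomology of real Rost motives and anisotropic real quadrics, and showed that it embeds in étale cohomology [Y2]. He also treated some complete flag varieties mod 2 [Y3], and the even-degree 2-adic étale cohomology of some real quadrics [Y4].
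- The use of Steenrod operations as obstructions to algebraicity goes back to Atiyah and Hirzebruch. Benoist [Be] developed it over non-closed fields, including $\mathbb R$.

To my knowledge, the full integral motivic ring has not been determined for non-split real quadrics in general, and no result covers all real flag varieties, even mod 2.

### Results for all real flag varieties

Let $Q_0,Q_1,\dots$ be the Milnor operations. They act on $\bar A(X)$, and this action depends only on the $\Gamma$-space $X(\mathbb C)$. Define
$$S^{p,q}(X)=\{u\in\bar A^{p,q}(X):\ \text{every product of more than }2q-p\text{ Milnor operations kills }u\}.$$
The empty product is the identity, so $S^{p,q}=0$ for $p>2q$.

Let $R_n$ be the mod 2 Rost motive of the symbol $\rho^n$. Thus $R_1$ is the motive of $\operatorname{Spec}\mathbb C$. Let $R_\infty$ be the motive of $\operatorname{Spec}\mathbb R$. Let $\Sigma_n$ be the sphere of dimension $2^n-2$ with the antipodal action, and let $\Sigma_\infty$ be a point.

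**Theorem 1.** *Let $X$ be a real flag variety.*

*(a) Its mod 2 Chow motive is a finite sum $\bigoplus_i R_{n_i}(j_i)$ with $1\le n_i\le\infty$. As groups, $B^{p,q}(X)\cong\bigoplus_i B^{p-2j_i,q-j_i}(\Sigma_{n_i})$.*

*(b) The cycle map is a ring isomorphism $\bar H(X)\cong S(X)$.*

For the integral statement, put $K=\bigoplus_{q>0}H^{*,q}(\operatorname{Spec}\mathbb C)$ and $K_{\mathbb Q}=K\otimes\mathbb Q$. Omitting $X$ from the notation, define
$$C=\bigoplus_q\{z\in A^{2q,q}:\bar z\in S\},\qquad V=\Big(\bigoplus_jH^{2j}(X(\mathbb C);\mathbb Z(j))\otimes K_{\mathbb Q}\Big)^{\sigma},$$
where $H^{2j}(X(\mathbb C);\mathbb Z(j))$ has bidegree $(2j,j)$. For $p<2q$ define
$$T^{p,q}=\frac{(A^{p-1,q}\otimes\mathbb Q/\mathbb Z)\oplus S^{p-1,q}}{\{(y\otimes\frac12,\ \bar y):\ y\in A^{p-1,q},\ \bar y\in S\}},$$
and set $T^{p,q}=0$ otherwise.

**Theorem 2.** *For every real flag variety $X$ there is an isomorphism of bigraded rings*
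$$H(X)\cong C\oplus T\oplus V.$$
*Here $C$ and $V$ carry their natural products. The other products are*
$$z\cdot[a,u]=[za,\bar zu],\qquad [a,u]\cdot[a',u']=[0,\,u\,Q_0u'],\qquad z\cdot v=\mathrm{res}(z)\,v,\qquad T\cdot V=0,$$
*for $z\in C$, $[a,u],[a',u']\in T$ and $v\in V$, where $\mathrm{res}$ forgets equivariance. The kernel of $H(X)\to B(X)$ is the maximal divisible subgroup of $H(X)$.*

In particular, $CH^*(X)$ embeds in Borel cohomology, and $z\in A^{2q,q}(X)$ is algebraic if and only if $Q_i\bar z=0$ for all $i$.

The only non-topological input is $K_{\mathbb Q}$. It cannot be removed, as the case $X=\operatorname{Spec}\mathbb C$ shows.

### Explicit results for quadrics

For $N\ge2$, let $Y_N$ be the quadric $x_1^2+\dots+x_N^2=0$. It has dimension $d=N-2$ and hyperplane class $h$. We have $A(\mathrm{pt})=\mathbb Z[\varepsilon,t^{\pm1}]/(2\varepsilon)$, with $\bar\varepsilon=\rho$ and $\bar t=\tau^2$. Put
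$$f_m=\sum_{a+2b=m}\binom{a+b}b\varepsilon^{2a+1}t^bh^{2b}.$$
By [DL, Theorem B],
$$A(Y_N)=\begin{cases}A(\mathrm{pt})[h]/(f_m,\ hf_{m-1},\ h^{2m}),&d=2m-1,\\[2pt] A(\mathrm{pt})[h,x]/(f_m,\ \varepsilon t^mx-hf_{m-1},\ hx,\ h^{2m}-(-1)^mt^{m+1}x^2),&d=2m.\end{cases}\tag{1}$$
Here $x\in A^{d,-1}$ is dual to the sphere $\{[iy:1]:y\in\mathbb R^{d+1},\ |y|=1\}$.

Define $e_0=0$, $e_1=1$ and $e_{m+1}=\rho e_m+\tau he_{m-1}$. Since $Y_N(\mathbb C)/\Gamma=\mathrm{Gr}_2(\mathbb R^N)$, we have [DL, §5]
$$\bar A(Y_N)=\mathbb F_2[\rho,\tau^{\pm1},h]/(e_N,e_{N+1}),\qquad \bar x=\tau^{-d-1}e_{d+1}.$$
To apply Theorem 2 to $Y_N$, it remains to find $S(Y_N)$.

Let $\alpha(k)$ be the number of ones in the binary expansion of $k\ge0$, and put $\nu(k)=2k-\alpha(k)$. Set $\bar A_n=\mathbb F_2[\rho,\tau^{\pm1}]/(\rho^{2^n-1})$. Let $S_n\subset\bar A_n$ be spanned by the monomials
$$\rho^a\tau^m\quad(m\ge0),\qquad\qquad \rho^a\tau^{-k-1}\quad(k\ge0,\ a\ge n+\nu(k)).$$
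Also set $\bar A_\infty=\mathbb F_2[\rho,\tau^{\pm1}]$ and $S_\infty=\mathbb F_2[\rho,\tau]$.

**Theorem 3.** *Let $(n,c,b)$ range over the triples of integers with $n\ge1$, $c\ge1$ odd, and*
$$\max(0,N-2^nc)\le b<2^{n-1}+\min(0,N-2^nc).$$
*Put $g_{n,c,b}=h^b\big(\tau^{-(c-1)/2}e_c\big)^{2^n}$. Then*
$$\bar A(Y_N)=\bigoplus\bar A_n\,g_{n,c,b},\qquad S(Y_N)=\bigoplus S_n\,g_{n,c,b},$$
*and each summand $\bar A_ng_{n,c,b}$ is free of rank one over $\bar A_n$.*

Split quadrics are cellular, so in each theory their cohomology is the Chow ring tensored with the coefficient ring. The next theorem covers all remaining real quadrics.

**Theorem 4.** *Let $N\ge2$ and $s\ge1$. Let $X$ be the quadric of signature $(N+s,s)$, and put $Y=Y_N$ and $d=N-2$. Let $E$ be $H$, $B$, $A$ or one of their mod 2 versions, and put $E_0=E(\operatorname{Spec}\mathbb R)$. Let $\eta$ be the class of a real $\mathbb P^{s-1}\subset X$. There is an injective $E_0$-linear map $j:E(Y)\to E(X)$ of bidegree $(2s,s)$, compatible with cycle maps and reduction, such that*
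$$E(X)=\bigoplus_{i=0}^{s-1}E_0h^i\ \oplus\ jE(Y)\ \oplus\ \bigoplus_{i=0}^{s-1}E_0h^i\eta .$$
*The product is determined by*
$$h^s=j(1),\qquad h\,j(u)=j(hu)+\big(\textstyle\int u\big)\eta,\qquad j(u)j(v)=h^sj(u\cdot r^sv),\qquad \eta\,j(u)=\eta^2=0.$$
*Here $\int:E(Y)\to E_0$ is the push-forward, and $r$ is the involution of $E(Y)$ induced by a reflection.*

*For $E=B$, the map $r$ fixes $\varepsilon,t,h$ in (1) and sends $x$ to $-x$. On $u\in B^{2d-i,\,d-w}(Y)$ with $i\ge0$, the push-forward is as follows.*

- *If $i=0$ and $w$ is even, this group is generated by $h^dt^{-w/2}$. The generator maps to $2t^{-w/2}$, meaning the element of $B_0^{0,-w}\cong\mathbb Z$ that restricts to $2$.*
- *If $w-i$ is odd and at least $3$, then $B_0^{-i,-w}=\mathbb Z/2$, and $\int u\ne0$ exactly when $\rho^i\bar u\ne0$.*
- *In all other cases $\int u=0$.*

The formulas for $A$ follow by applying $B\to A$. In $\bar A$ the push-forward vanishes, because $\rho$ is nilpotent on $Y$. So Theorems 3 and 4, together with (1), supply all the data in Theorem 2 for every real quadric.

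The additive part of Theorem 4 is known [Ro, DL]. Its case $E=B$ corrects Theorem A of [DL] as stated in the arXiv version. Corollary 6.14(d) there asserts $j(x)^2=0$, which for even $d$ contradicts Poincaré duality on $X(\mathbb C)$. For $d=2m$ the correct value is $(-1)^{m+s}(2t^{-m-1})h^{s-1}\eta$. The torsion terms $(\int u)\eta$ are also absent there.

## 2. Standard facts

**Cycle maps.** Equivariant Betti realization is monoidal and takes motivic Eilenberg–Mac Lane spectra to the Bredon ones [HO]. So $B$ and $A$ are represented on smooth real varieties by algebras over the motivic cohomology spectrum.

All our theories therefore have Gysin sequences, the projective bundle formula, projective push-forwards satisfying the projection and transversal base change formulas, and an action of Chow correspondences [De]. The cycle maps respect these structures, changes of coefficients, and Bocksteins.

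Write $\mathrm{res}$ and $\mathrm{tr}$ for pull-back and push-forward along $X_{\mathbb C}\to X$. Then $\mathrm{tr}\circ\mathrm{res}=2$. On $B$ and $A$, these are the forgetful map and the topological transfer. If $X$ is a flag variety, then $X_{\mathbb C}$ is cellular and $H^*(X(\mathbb C);\mathbb Z)$ is torsion-free. Hence all torsion in $B(X)$ and $A(X)$ is killed by $2$.

**Comparison.** The map $H^{p,q}(-;\mathbb Z/m)\to H^p_{\text{ét}}(-,\mu_m^{\otimes q})$ is bijective for $p\le q$ and injective for $p=q+1$, also on smooth simplicial schemes [V2, V3]. Together with the comparison of étale and Borel cohomology, this gives
$$\bar A(X)=\bar H(X)[\tau^{-1}].$$
Motivic cohomology of a smooth variety $X$ vanishes for $p>2q$ and for $p>q+\dim X$.

**Milnor operations.** The $Q_i$ commute and square to zero, and $Q_0$ is the mod 2 Bockstein. Let $Q(k)$ be the product of the $Q_i$ for which $2^i$ occurs in the binary expansion of $k$. It has bidegree $(\nu(k),\nu(k)-k)$. The Cartan formula [V1, §13] is
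$$Q(k)(uv)=\sum_{i+j=k}\rho^{\alpha(i)+\alpha(j)-\alpha(k)}\,Q(i)u\cdot Q(j)v.\tag{2}$$
Realization gives operations on $\bar A$ that commute with the cycle map and satisfy the same identities.

Call $g$ *invariant* if $Q(k)g=0$ for all $k>0$. Invariant classes form a ring. For degree reasons, this ring contains $\rho$ and all classes from $\bar H^{2j,j}$. Also $Q(1)\tau=\rho$, and $Q(k)\tau=0$ for $k\ge2$. So (2) gives, for invariant $g$ and all $m\in\mathbb Z$,
$$Q(k)(\tau^mg)=\binom mk\rho^{\nu(k)}\tau^{m-k}g.\tag{3}$$

## 3. The motive of a real flag variety

For a field $F\supset\mathbb R$, let $\lambda(F)\in\{1,2,\dots,\infty\}$ be the least $n$ for which $2^n\langle1\rangle$ is hyperbolic over $F$. Equivalently, it is the least $n$ with $\rho^n=0$ over $F$. By Pfister's theorems on the level, $N\langle1\rangle$ is isotropic over $F$ exactly when $N>2^{\lambda(F)-1}$. Moreover, the function field of $Y_{2^{n-1}+1}$ has $\lambda=n$.

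The next lemma is a group-theoretic version of the excellence of real quadratic forms.

**Lemma 3.1.** *Let $G$ be a compact simple adjoint real group. There are an integer $n(G)$ and a class $\xi\in H^1(\mathbb R,G)$ such that the twisted group $G_\xi$ is isotropic and, for every field $F\supset\mathbb R$:*

1. *if $\lambda(F)>n(G)$, then $G_F$ is anisotropic;*
2. *if $\lambda(F)\le n(G)$, then $\xi_F$ is trivial.*

*Proof. Classical types.* The group $G$ is the adjoint group of the connected isometry group of the hermitian form $N\langle1\rangle$ over $D=\mathbb R$, $\mathbb C$ or $\mathbb H$. Here $N\ge2$, and $N\ge3$ if $D=\mathbb R$. Write $\dim D=2^e$ and $2^{m-1}<N\le2^m$, and put $n(G)=m+e$.

Let $\xi$ come from the indefinite form $(N-2^{m-1})\langle1\rangle\perp2^{m-1}\langle-1\rangle$. When $D=\mathbb R$, this form has the same determinant as $N\langle1\rangle$.

By Jacobson's theorem [Sch, Ch. 10], isometry and isotropy of these hermitian forms are detected by their trace forms. (If $D_F$ is not a division algebra, all forms of the same rank are isometric.) If $\lambda(F)>m+e$, the trace form $2^eN\langle1\rangle$ is anisotropic, which gives (1). If $\lambda(F)\le m+e$, then $2^{m+e-1}\langle1\rangle\cong2^{m+e-1}\langle-1\rangle$. The two trace forms are then isometric, which gives (2).

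*Type $G_2$.* Take $n(G)=3$, and let $\xi$ be the class of the split octonions. The group $G_F$ is isotropic exactly when it is split, and this happens exactly when the norm form $8\langle1\rangle$ is hyperbolic.

*Types $F_4,E_6,E_7,E_8$.* Take $n(G)=5$. There are homomorphisms with finite kernels $F_4\to E_6\to E_7\to E_8$ between the compact simply connected groups.

Compact $F_4$ is the automorphism group of the Albert algebra $H_3(\mathbb O,\langle1,1,1\rangle)$. Let $\xi$ be the image in $H^1(\mathbb R,G)$ of the class of $H_3(\mathbb O,\langle1,1,-1\rangle)$. The automorphism group of the latter algebra has real rank one, so $G_\xi$ is isotropic.

The trace forms of these two algebras are $27\langle1\rangle$ and $11\langle1\rangle\perp16\langle-1\rangle$. They are isometric when $\lambda(F)\le5$. Reduced Albert algebras with isometric trace forms are isomorphic [SV, §5.8], so (2) holds.

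It suffices to prove (1) for $E_8$. Let $\zeta$ be the class of the compact form in $H^1$ of the split group. Semenov [Se] proved that $\zeta_F$ is trivial if and only if $32\langle1\rangle$ is hyperbolic over $F$. The Rost invariant of $\zeta$ lies in $H^3(\mathbb R,\mathbb Q/\mathbb Z(2))=\{0,\rho^3\}$. It dies over a field with $\lambda=5$, so it is zero.

Suppose $G_F$ is isotropic. Then $\zeta_F$ comes from a class $\zeta'\in H^1(F,L)$, where $L$ is the derived group of a proper Levi subgroup of split $E_8$. The group $L$ is split and simply connected. It is a product of special linear groups and at most one factor of type $D_4,\dots,D_7$, $E_6$ or $E_7$.

Each factor has Dynkin index one in $E_8$, so $\zeta'$ has trivial Rost invariant. For these split groups the Rost invariant has trivial kernel. In type $D$ this follows from the Arason–Pfister Hauptsatz, and for $E_6$ and $E_7$ it is the main theorem of [Ga]. Thus $\zeta_F$ is trivial and $\lambda(F)\le5$. ∎

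**Proposition 3.2.** *For every real flag variety $X$ there is $n(X)\in\{1,2,\dots,\infty\}$ such that, for all fields $F\supset\mathbb R$,*
$$X(F)\ne\emptyset\iff\lambda(F)\le n(X).$$

*Proof.* This is clear for $\operatorname{Spec}\mathbb R$ and $\operatorname{Spec}\mathbb C$. Otherwise, $X$ is a variety of proper parabolic subgroups of an adjoint group $G$. We induct on the absolute rank of $G$.

Suppose $G$ is isotropic. Its semisimple anisotropic kernel $G_0$ has smaller rank. The distinguished vertices in the Tits index of $G_F$ are those of $G$ together with those of $(G_0)_F$ [Ti]. So there is a flag variety of $G_0$ having points over the same fields as $X$, and induction applies.

If $G$ is compact and not simple, then $X$ is a product of flag varieties of groups of smaller rank. Take the minimum of their numbers.

Finally, let $G$ be compact and simple, and twist $X$ by the class $\xi$ of Lemma 3.1. The isotropic case applies to $X_\xi$. If $\lambda(F)>n(G)$, then $X(F)=\emptyset$. Otherwise $X_F\cong(X_\xi)_F$. So we may take $n(X)=\min(n(G),n(X_\xi))$. ∎

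**The decomposition in Theorem 1(a).** The *upper motive* of a projective homogeneous variety is the indecomposable summand of its mod 2 motive that carries $CH^0/2$. We use two results of Karpenko.

- Suppose $G$ becomes of inner type over an extension of 2-power degree. Then the mod 2 motive of a projective $G$-homogeneous variety is a sum of Tate twists of upper motives of projective $G_L$-homogeneous varieties. Here $L$ runs over the intermediate fields, and these varieties are regarded over the base field [K2].
- Two such varieties have isomorphic upper motives if each has a point over the function field of the other [K1, Corollary 2.15].

Apply the first result to $\mathbb C/\mathbb R$. For $L=\mathbb C$, the second result identifies the upper motive with $R_1$.

For $L=\mathbb R$, Proposition 3.2 shows that the variety has points over the same fields as $\operatorname{Spec}\mathbb R$, or as some $Y_{2^{n-1}+1}$. The latter is the norm quadric of $\rho^n$, and its upper motive is $R_n$. This proves the decomposition.

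## 4. Coefficients mod 2

The next lemma is due to Yagita [Y2]. We include a proof in our notation, using the method of [V2] and [OVV].

**Lemma 4.1.** *As bigraded $\mathbb F_2[\rho,\tau]$-modules, $\bar H(R_n)\cong S_n$.*

*Proof.* The cases $n=1$ and $n=\infty$ are clear. Otherwise put $d=2^{n-1}-1$, and let $\mathcal X$ be the Čech simplicial scheme of $Y_{2^{n-1}+1}$. Write $P=\bar H(\mathcal X)$ and $P_e=\bigoplus_qP^{q+e,q}$. We use three known facts.

(i) We have $P[\tau^{-1}]=\mathbb F_2[\rho,\tau^{\pm1}]$, and $P_e=\mathbb F_2[\rho]\tau^{-e}$ for $e\le0$. Multiplication by $\tau$ identifies $P_1$ with the classes in $\mathbb F_2[\rho]$ that die over the function field of the quadric [V2, OVV]. So $P_1=\mathbb F_2[\rho]\gamma$, where $\tau\gamma=\rho^n$.

(ii) There is a class $\mu\in P^{2d+1,d}$ and a long exact sequence [V2, §4]
$$\cdots\to P^{p-2d-1,q-d}\xrightarrow{\ \mu\ }P^{p,q}\to\bar H^{p,q}(R_n)\to P^{p-2d,q-d}\xrightarrow{\ \mu\ }\cdots.$$

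(iii) For $i\le n-2$, the differential $Q_i$ is exact on $\bigoplus_{e\ge1}P_e$ [V2, §3].

Since $\bar H^{p,q}(R_n)=0$ for $p-q>d$, fact (ii) gives $P_{e+d+1}=\mu P_e$ for $e\ge0$. In particular, $P_{d+1}=\mathbb F_2[\rho]\mu$.

By (3), $Q(k)\gamma$ maps to $\rho^{n+\nu(k)}\tau^{-k-1}$ in $P[\tau^{-1}]$. Since $n+\nu(d)=2d+1$, the nonzero class $Q(d)\gamma$ has the bidegree of $\mu$. Therefore $Q(d)\gamma=\mu$, and $Q(d)P_1=P_{d+1}$.

We claim that $P_{k+1}=Q(k)P_1$ for $0\le k\le d$, and prove this by induction on $k$. Write $d-k=2^{i_1}+\dots+2^{i_r}$ with $i_1<\dots<i_r$, and apply $Q_{i_1},\dots,Q_{i_r}$ to $P_{k+1}$ in this order. For step $b$, put
$$k'=k+2^{i_1}+\dots+2^{i_{b-1}}-2^{i_b}<k.$$
By (iii), the kernel at this step is zero if $k'<0$, and is $Q_{i_b}P_{k'+1}$ otherwise. In the second case $2^{i_b}$ occurs in the binary expansion of $k'$. By induction, the kernel is then $Q_{i_b}Q(k')P_1=0$.

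Thus $Q(d-k):P_{k+1}\to P_{d+1}$ is injective. It already maps the subspace $Q(k)P_1$ onto $P_{d+1}$, which proves the claim.

Each $P_e$ with $e\ge1$ is therefore generated over $\mathbb F_2[\rho]$ by one class $\mu^lQ(k)\gamma$. This class maps to a nonzero monomial. So $P$ embeds in $\mathbb F_2[\rho,\tau^{\pm1}]$, with $\mu=\rho^{2^n-1}\tau^{-d-1}$.

Now (ii) gives $\bar H(R_n)=P/\mu P$. Its part with $p-q=e$ is zero for $e>d$. For $e\le d$ it is $P_e/\rho^{2^n-1}\tau^{-e}\mathbb F_2[\rho]$. This is $S_n$. ∎

**Lemma 4.2.** *Suppose $\bar A(X)=\bigoplus_i\bar A_{n_i}g_i$, where each $g_i$ is invariant, has bidegree $(2j_i,j_i)$, and generates a free $\bar A_{n_i}$-module. Then*
$$S(X)=\bigoplus_iS_{n_i}g_i,\qquad S(X)\cap Q_0\bar A(X)=Q_0S(X).$$

*Proof.* By (3), the operations preserve the summands, so it suffices to work in $\bar A_n$. Each bidegree of $\bar A_n$ contains at most one nonzero monomial $u=\rho^a\tau^m$. For this monomial put $c=2q-p=a+2m$. We must show that $u\in S_n$ if and only if $Q(l)u\ne0$ implies $\alpha(l)\le c$.

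If $m\ge0$, then $Q(l)u\neq0$ forces $l\le m$, and so $\alpha(l)\le c$.

Now let $m=-k-1$ with $k\ge0$. We have $\binom{-k-1}{l}\equiv\binom{k+l}{l}\pmod 2$. Thus $Q(l)u\ne0$ exactly when $k$ and $l$ have disjoint binary expansions and $a+\nu(l)\le2^n-2$.

Suppose $a\ge n+\nu(k)$ and $Q(l)u\ne0$. Then
$$n+\nu(k+l)\le a+\nu(l)<2^n-1=n+\nu(2^{n-1}-1).$$
As $\nu$ is strictly increasing, $k+l<2^{n-1}-1$. Hence $\alpha(k)+\alpha(l)\le n-2$, and
$$\alpha(l)\le n-2-\alpha(k)\le a-2k-2=c.$$

Suppose instead that $a<n+\nu(k)$. We find $l$ with $\alpha(l)>c$ and $Q(l)u\ne0$. If $c<0$, take $l=0$. If $c\ge0$ and $n=\infty$, take any $l$ with $\alpha(l)=c+1$ whose binary expansion is disjoint from that of $k$.

In the remaining case, $2k+2\le a\le2^n-2$, so $k<2^{n-1}$. Also $c\le n-3-\alpha(k)$. So $k$ has at least $c+2$ zeros among its lowest $n-1$ binary digits. Let $l$ have ones in exactly $c+1$ of these positions. Then $k+l\le2^{n-1}-2$, and
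$$a+\nu(l)=2(k+l)+1\le2^n-3.$$
Thus $Q(l)u\ne0$. This proves the first equality.

For the second, suppose $m$ is odd and $Q_0u=\rho^{a+1}\tau^{m-1}$ is a nonzero element of $S_n$. If $m>0$, then $u\in S_n$. If $m=-k-1$, then $k$ is even, and $a+1\ge n+\nu(k+1)=n+\nu(k)+1$. Again $u\in S_n$. The inclusion $Q_0S\subset S$ follows from the definition of $S$. ∎

**End of the proof of Theorem 1.** The motivic decomposition and Lemma 4.1 give $\bar H(X)=\bigoplus S_{n_i}g_i$, with $g_i\in\bar H^{2j_i,j_i}(X)$. This module has no $\tau$-torsion, so it embeds in $\bar A(X)=\bigoplus\bar A_{n_i}g_i$. The $g_i$ are invariant for degree reasons. Lemma 4.2 now gives (b).

It remains to compute the groups $B^{p,q}(X)$. The groups $B^{p,q}(X)$ and $B^{p,q}(\Sigma_n)$ are finitely generated, with torsion killed by $2$. They are therefore determined by $\bar B$ together with its Bockstein.

The motivic decomposition splits $\bar B(X)$ compatibly with the Bockstein, since mod 2 correspondences lift to integral ones. For finite $n$ the norm quadric has no real points. So $\bar B(R_n)=\bar A_n=\bar B(\Sigma_n)$, with Bockstein given on both sides by (3). This completes (a). ∎

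## 5. Integral coefficients

**Lemma 5.1.** *The group $K$ is divisible. Its torsion subgroup has a bigraded $\sigma$-stable complement $K'$ which is an ideal. In particular, $K'\cong K_{\mathbb Q}$ as rings without unit.*

*Proof.* Let $F\subset\mathbb C$ be a finitely generated field, and let $q>0$. The groups $H^{p,q}(F;\mathbb Z/m)$ vanish for $p<0$. For $p=0$ they are $H^0(F,\mu_m^{\otimes q})$, whose order is bounded independently of $m$.

It follows that $H^{1,q}(F)$ has finite torsion subgroup. It also follows that for $p\le0$ the group $H^{p,q}(F)$ is torsion-free, with quotients mod $m$ of bounded order. Such a group is divisible.

Passing to the colimit shows that $K^{p,q}$ is uniquely divisible for $p\le0$. Since $H^{p,q}(\mathbb C;\mathbb Z/m)=0$ for $p>0$, all of $K$ is divisible, and its torsion lies in degrees $p=1$.

The subgroup $K^2$ spanned by products is divisible. We show that it is torsion-free. Let $y=\sum a_ib_i$ be torsion of bidegree $(1,q)$. In each term, one factor has first degree at most $0$. Descend all the classes, and the torsion relation, to a finitely generated field $F$. Then $y$ is an infinitely divisible torsion element of $H^{1,q}(F)$. The torsion subgroup is finite, so $y=0$.

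The divisible group $K_{\rm tors}$ is injective and meets $K^2$ trivially. So $K\to K_{\mathbb Q}$ has a bigraded additive section $\phi$ whose image contains $K^2$. The section $v\mapsto\phi(v/2)+\sigma\phi(\sigma v/2)$ is equivariant, and it agrees with $\phi$ on the image of $K^2$. Its image $K'$ contains $K^2$, so it is an ideal. ∎

**Proof of Theorem 2.** Identify $\bar H(X)$ with $S$ by Theorem 1. Since $X_{\mathbb C}$ is cellular,
$$H(X_{\mathbb C})=CH^*(X_{\mathbb C})\otimes(\mathbb Z\oplus K),\qquad CH^j(X_{\mathbb C})=H^{2j}(X(\mathbb C);\mathbb Z(j)).$$

*Step 1: the Chow ring.* Let $z\in C$. Since $S^{2q,q}=CH^q(X)/2$, the class $z$ differs from an algebraic class by some $2y$ with $y\in A^{2q,q}$. But $2y=\mathrm{tr}(\mathrm{res}\,y)$ is algebraic. So $CH^*(X)\to C$ is onto.

If a cycle class maps to zero, then by Theorem 1 it equals $2y$ for a cycle class $y$. Then $\mathrm{res}\,y=0$, so $2y=\mathrm{tr}(\mathrm{res}\,y)=0$. Thus $CH^*(X)\cong C$.

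*Step 2: the kernel of the cycle map.* Let $p<2q$. The group $D=\mathrm{tr}\,H^{p,q}(X_{\mathbb C})$ is divisible and contains $2H^{p,q}(X)$. Hence $D=2H^{p,q}(X)$, and $D$ is the maximal divisible subgroup.

The group $D$ maps to zero in the finitely generated group $B^{p,q}(X)$. Conversely, a class in the kernel has zero reduction mod 2 by Theorem 1, so it lies in $D$. With Step 1, this proves the last assertion of the theorem.

*Step 3: the uniquely divisible part.* Identify $V$ with $(CH^*(X_{\mathbb C})\otimes K')^\sigma$. Define $\psi:V\to H(X)$ by $\psi(v)=\mathrm{tr}(v/2)$. Then $\mathrm{res}\,\psi(v)=v$, and the projection formula gives
$$\psi(v)\,y=\psi(v\cdot\mathrm{res}\,y)\qquad(y\in H(X)).$$
So $\psi$ is a multiplicative embedding onto an ideal.

Rationally, $\mathrm{res}$ identifies $H(X)$ with the $\sigma$-invariants of $H(X_{\mathbb C})$. Hence
$$H^{p,q}(X)=H^{p,q}(X)_{\rm tors}\oplus\psi(V^{p,q})\qquad(p<2q).$$
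The product of a torsion class with an element of the divisible group $\psi(V)$ is zero.

*Step 4: the torsion.* Let $p<2q$. Step 2 gives $H^{p-1,q}(X)\otimes\mathbb Q/\mathbb Z=0$. So the Bockstein is an isomorphism
$$\delta:H^{p-1,q}(X;\mathbb Q/\mathbb Z)\xrightarrow{\ \sim\ }H^{p,q}(X)_{\rm tors}.$$
Consider the cycle map
$$\mathrm{cl}:H^{p-1,q}(X;\mathbb Q/\mathbb Z)\to H^{p-1}_\Gamma(X(\mathbb C);\mathbb Q/\mathbb Z(q)).$$
The corresponding map for $X_{\mathbb C}$ is an isomorphism of divisible groups, by cellularity.

In either theory, let $\iota$ be induced by $\mathbb F_2\subset\mathbb Q/\mathbb Z$. The image of $\iota$ is the subgroup killed by $2$. Its kernel consists of the reductions of integral torsion classes.

We show that $\mathrm{cl}$ is injective. An element of its kernel is killed by $\mathrm{res}$, hence by $2$. So it equals $\iota(u)$ with $u\in S$, and $u$ is the reduction of a torsion class of $A$. That class is killed by $2$, so $u\in Q_0\bar A$. By Lemma 4.2, $u\in Q_0S$. Thus $u$ is the reduction of a motivic torsion class, and $\iota(u)=0$.

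Next we find the image of $\mathrm{cl}$. Given $y$ in the source, choose $y'$ over $\mathbb C$ with $2y'=\mathrm{res}\,y$. Then $y-\mathrm{tr}\,y'$ is killed by $2$. So the source is the sum of the images of $\mathrm{tr}$ and $\iota$. The image of the integral transfer in $A^{p-1,q}$ contains $2A^{p-1,q}$. Hence
$$\operatorname{im}(\mathrm{cl})=A^{p-1,q}\otimes\mathbb Q/\mathbb Z+\iota(S^{p-1,q}).$$

We have $y\otimes\frac12=\iota(\bar y)$ for $y\in A^{p-1,q}$, so the relations defining $T^{p,q}$ hold in this sum. Conversely, suppose $a+\iota(u)=0$. Then $2a=0$, so $a=y\otimes\frac12$ for some $y$. Thus $u=\bar y+\bar y_0$ for a torsion class $y_0$. Since $y_0\otimes\frac12=0$, the pair $(a,u)$ is the relation attached to $y+y_0$. Therefore $H^{p,q}(X)_{\rm tors}\cong T^{p,q}$.

*Step 5: products with torsion.* For integral $z$ we have $\delta(y)z=\delta(yz)$, and $\mathrm{cl}$ is multiplicative. This gives the action of $C$ on $T$.

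If $z$ corresponds to $[a',u']\in T$, then its image in $A$ is the integral Bockstein of $u'$. That class is killed by $2$ and reduces to $Q_0u'$. It annihilates the divisible group $A\otimes\mathbb Q/\mathbb Z$, and its product with $\iota(u)$ is $\iota(uQ_0u')$. This is the stated product on $T$. ∎

## 6. Anisotropic quadrics: proof of Theorem 3

Work in $\mathcal P=\mathbb F_2[\rho,\tau^{\pm1},h]$, and put $J_m=(e_m,e_{m+1})$. Formally $e_m=(y_1^m+y_2^m)/(y_1+y_2)$, where $y_1+y_2=\rho$ and $y_1y_2=\tau h$. This and the recursion give
$$e_{2^nm}=\rho^{2^n-1}e_m^{2^n},\qquad hJ_m\subset J_{m+1}\subset J_m,\qquad e_{2m+1}\equiv(\tau h)^m\pmod\rho.\tag{4}$$

Define $Q(k)$ on $\mathcal P$ by (3), with $\rho$ and $h$ invariant. These operators satisfy (2) and commute with the surjections $\mathcal P\to\bar A(Y_m)$. So they preserve every $J_m$, including $J_1=\mathcal P$.

Fix a triple $(n,c,b)$. Put $f=\tau^{-(c-1)/2}e_c\in J_c$ and $g=h^bf^{2^n}$. Since $b\ge N-2^nc$, (4) gives $h^bJ_{2^nc}\subset J_N$. In particular,
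$$\rho^{2^n-1}g=0\quad\text{in }\bar A(Y_N).$$

**The class $g$ is invariant in $\bar A(Y_N)$.** By (2), $Q(k)(u^2)$ is zero for odd $k$, and is $\rho^{\alpha(l)}(Q(l)u)^2$ for $k=2l$. So $Q(k)g=0$ unless $k=2^nl$, and in that case
$$Q(k)g=h^b\rho^{(2^n-1)\alpha(l)}(Q(l)f)^{2^n}.$$
We have $Q(l)f\in J_c$. For $l>0$, the right side therefore lies in
$$h^b\rho^{2^n-1}\big(e_c^{2^n},e_{c+1}^{2^n}\big)=h^b\big(e_{2^nc},e_{2^n(c+1)}\big)\subset h^bJ_{2^nc}\subset J_N.$$

**The classes $g$ generate.** The class $g$ has bidegree $(2j,j)$, where $j=b+2^{n-1}(c-1)$. By (4), $g\equiv h^j\pmod\rho$.

Let $r_n$ be the distance from $N$ to $2^n\mathbb Z$. Triples with first entry $n$ exist exactly when $|N-2^nc|<2^{n-1}$ for some odd $c$, which is then unique. In that case $r_n=|N-2^nc|$ and $r_{n+1}=2^n-r_n$. Otherwise $r_{n+1}=r_n$. In both cases, the values of $j$ belonging to $n$ are exactly those with
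$$(N-r_{n+1})/2\le j<(N-r_n)/2.$$

Now $r_1\in\{0,1\}$, and $r_n=N$ for large $n$. So each $j$ with $0\le j<\lfloor N/2\rfloor$ occurs exactly once. By (4),
$$\bar A(Y_N)/\rho=\mathbb F_2[\tau^{\pm1},h]/(h^{\lfloor N/2\rfloor}).$$
Since $\rho$ is nilpotent in $\bar A(Y_N)$, the classes $g$ give a surjection $\bigoplus\bar A_n\to\bar A(Y_N)$.

**There are no further relations.** Over $\mathbb F_2[\tau^{\pm1}]$, the source is free of rank
$$\sum_n(2^n-1)\frac{r_{n+1}-r_n}2=\sum_n\left[\binom{r_{n+1}}2-\binom{r_n}2\right]=\binom N2.$$
The target is free of rank $\dim H^*(\mathrm{Gr}_2(\mathbb R^N);\mathbb F_2)=\binom N2$. So the surjection is an isomorphism. Lemma 4.2 gives the formula for $S(Y_N)$. ∎

**Example.** Let $2^{n-1}<N\le2^n$, so that $1=g_{n,1,0}$. The class $\{-1\}\in H^{1,1}(Y_N)$ is $[0,\tau]\in T$. Theorem 2 gives $\{-1\}^{k+1}=[0,\tau\rho^k]$. By (3), the class $\tau\rho^{2^n-2}$ is not in $Q_0\bar A$. Hence
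$$\{-1\}^{2^n-1}\ne0,\qquad\{-1\}^{2^n}=0.$$
However, the image $\varepsilon^{2^n-1}$ of the first class in $B(Y_N)$ is zero, because it is torsion with zero reduction. So Theorem 2 finds products of torsion classes that Bredon cohomology cannot detect.

## 7. Isotropic quadrics: proof of Theorem 4

Write the quadratic space as $(U\oplus U')\perp W$. Here $U$ and $U'$ are dual totally isotropic spaces of dimension $s$, and $W$ defines $Y$. The linear section $Z=X\cap\mathbb P(U\oplus W)$ is the cone over $Y$ with vertex $\mathbb P(U)$.

As in [DL], use the resolution $\tilde Z=\mathbb P_Y(\mathcal O(-1)\oplus U)$, with its maps $\pi:\tilde Z\to Y$ and $b:\tilde Z\to X$. Set
$$j=b_*\pi^*,\qquad\eta=[\mathbb P(U)].$$

**Additive structure.** There are three strata:

- $X\setminus Z$, an affine bundle over $\mathbb P(U')$;
- $Z\setminus\mathbb P(U)$, a vector bundle over $Y$;
- $\mathbb P(U)$.

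The classes $1,h,\dots,h^{s-1}$ restrict to an $E_0$-basis of $E(X\setminus Z)$. So the Gysin sequence of $Z\setminus\mathbb P(U)$ in $X\setminus\mathbb P(U)$ splits, and
$$E(X\setminus\mathbb P(U))=\bigoplus_{i<s}E_0h^i\oplus jE(Y),$$
with $j$ injective. All these classes extend to $X$. So the Gysin sequence of $\mathbb P(U)\subset X$ also splits, which gives the stated decomposition.

**Products with $h$ and $\eta$.** We have $j(1)=[Z]=h^s$.

The divisor $Y\times\mathbb P(U)\subset\tilde Z$ is the zero scheme of the projection $b^*\mathcal O(-1)\to\pi^*\mathcal O(-1)$. Its class is therefore $b^*h-\pi^*h$. On this divisor, $b$ is the projection to $\mathbb P(U)$. Multiplying by $\pi^*u$ and pushing forward gives
$$h\,j(u)-j(hu)=\big(\textstyle\int u\big)\eta.$$

The cycle $\eta$ has codimension $d+s+1$, while $\dim\tilde Z=d+s$ and $\dim X=d+2s$. So $b^*\eta=0$ and $\eta^2=0$. The projection formula gives $\eta\,j(u)=0$.

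**The product $j(u)j(v)$.** Define $Z'$ and $j'$ using $U'$ in place of $U$. The cones $Z$ and $Z'$ meet transversally in $Y=X\cap\mathbb P(W)$, away from their vertices. Let $\kappa:Y\to X$ be the inclusion. Base change gives
$$j(u)j'(v)=\kappa_*(uv).$$
Applying this also to the pair $(uv,1)$, and using $j'(1)=h^s$, gives
$$j(u)j'(v)=h^sj(uv).\tag{5}$$

Any two anisotropic vectors lie on an affine line whose general vector is anisotropic. So the graphs of any two reflections are rationally equivalent, and all reflections induce the same involution of $E(X)$.

Consider the isometry that interchanges dual bases of $U$ and $U'$, and acts on $W$ by the $s$-th power of a reflection. It is a product of $2s$ reflections, so it acts trivially on $E(X)$. It also carries $j(v)$ to $j'(r^sv)$. Thus $j(v)=j'(r^sv)$, and (5) gives
$$j(u)j(v)=h^sj(u\cdot r^sv).$$

**The maps $r$ and $\int$ for $E=B$.** Reflection in the first coordinate fixes $h$ and the coefficient ring. It preserves the orientation of $Y(\mathbb C)$ and reverses the orientation of the sphere defining $x$. So $r(x)=-x$.

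We use the standard structure of the coefficient rings; for $B_0$ see [DL, §2.1]. For $i\ge0$,
$$B_0^{-i,-w}=\begin{cases}\mathbb Z,&i=0\text{ and }w\text{ is even},\\ \mathbb Z/2,&w-i\ge3\text{ is odd},\\0,&\text{otherwise.}\end{cases}$$
With $\mathbb F_2$-coefficients and $w-i\ge2$, both maps
$$\bar B_0^{-i,-w}\xrightarrow{\ \rho^i\ }\bar B_0^{0,i-w}\xleftarrow{\ \mathrm{tr}\ }\mathbb F_2$$
are isomorphisms.

The class $h^d$ is the class of a closed point $\operatorname{Spec}\mathbb C\subset Y$. So it is the point class of the closed connected manifold $Y(\mathbb C)/\Gamma$. Push-forward from this point is onto the cohomology of $Y$ in degree $2d$, in every weight, and its composite with $\int$ is the transfer. This proves the case where $i=0$ and $w$ is even.

Now let $w-i\ge3$ be odd. Reduction mod 2 is injective on $B_0^{-i,-w}=\mathbb Z/2$. By the first isomorphism above, $\int u\ne0$ if and only if $\int\rho^i\bar u\ne0$. The class $\rho^i\bar u$ has degree $2d$. So by the second isomorphism, its push-forward is nonzero exactly when $\rho^i\bar u\ne0$.

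In all other cases the target group vanishes. ∎
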